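\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{maincor}{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

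\title[Convergence of the pseudo-Einstein normal form]{Convergence and realization of the normal form for pseudo-Einstein contact forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that Hirachi's normal form for pseudo-Einstein contact forms, and the CR normal coordinates built from it, converge on every real-analytic Levi nondegenerate CR manifold. On a smooth strictly pseudoconvex manifold, all the formal normal forms at a point come from true pseudo-Einstein contact forms if and only if the manifold is embeddable near that point. We also find the exact regularity of these contact forms in the Gevrey scale.
\end{abstract}
\maketitle

\section{Introduction}
A geometric structure is usually normalized at a point one Taylor coefficient at a time. The outcome is a formal power series, and it is a separate problem to decide whether the series represents an actual object. For real-analytic hypersurfaces with nondegenerate Levi form, Chern and Moser \cite{CM} constructed a formal normal form and then proved its convergence. For the conformal normal coordinates of Lee and Parker \cite{LP}, the normalization can be achieved exactly when the metric is real-analytic; see \cite{Z} for references and for a recent counterexample in the smooth category.

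In pseudohermitian geometry the object to be normalized is the contact form. Jerison and Lee \cite{JL} did this by a condition on the curvature of the Tanaka-Webster connection, and attached parabolic normal coordinates to the result. Hirachi \cite{H2} found a simpler normalization which stays inside the class of {\em pseudo-Einstein} contact forms. On a CR manifold $M$ of dimension $2n+1\ge3$, these are the solutions of
\begin{equation}\label{pE}
\Ric_{\alpha\ol\beta}=\frac1n\Scal\cdot h_{\alpha\ol\beta},\qquad
\Scal_\alpha=inA_{\alpha\beta,}{}^\beta .
\end{equation}
He completes the torsion $A_{\alpha\beta}$ to a symmetric tensor $A_{IJ}$, $0\le I,J\le n$, by
\[
A_{\alpha0}=A_{0\alpha}=\frac{-i}{n+1}A_{\alpha\beta,}{}^{\beta},\qquad
A_{00}=\frac{-1}{n(n+1)}A_{\alpha\beta,}{}^{\alpha\beta},
\]
and imposes at a point $p$ the conditions
\begin{equation}\label{normal}
\Scal(p)=0,\qquad A_{(I_1I_2,I_3\dots I_k)}(p)=0\quad\text{for all }k\ge2 .
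\end{equation}
His theorem says that, if $M$ is strictly pseudoconvex, each first jet of a contact form at $p$ extends to a unique $\infty$-jet which satisfies \eqref{normal} and solves \eqref{pE} to infinite order. We call this $\infty$-jet the {\em formal normal form}. By a {\em normal form} at $p$ we mean a contact form which satisfies \eqref{normal} and solves \eqref{pE} on a whole neighborhood of $p$.

For embeddable $M$, \cite[Theorem 4.1]{H2} gives solutions of \eqref{pE} satisfying any finite part of \eqref{normal}. It gives no bound on the growth of the jets, and to our knowledge the question of convergence has not been settled since. Our main result answers it for every signature of the Levi form. Let $\calJ$ be the bundle of first jets of contact forms on $M$, and let $p(q)$ denote the base point of $q\in\calJ$.

\begin{thmA}
Let $M$ be a real-analytic CR manifold with nondegenerate Levi form. For each $q\in\calJ$ there is a unique formal normal form with first jet $q$, and it converges. Thus there is a unique germ $\theta_q$ of a real-analytic normal form with first jet $q$. Moreover, $(q,x)\mapsto\theta_q(x)$ is real-analytic on a neighborhood of $\{(q,p(q))\}$ in $\calJ\times M$.
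\end{thmA}

\begin{maincor}
The parabolic normal coordinates $(z^\alpha,t)$ of $\theta_q$ are real-analytic. There are unique real-analytic CR functions $\wt z^\alpha,\wt z^0$ which are congruent to $z^\alpha,it$ modulo $\ol{z^1},\dots,\ol{z^n}$, and they embed $M$ locally in $\bC^{n+1}$. In particular, the formal CR embedding of \cite[\S3]{H2} converges.
\end{maincor}

The difficulty in Theorem A is that \eqref{normal} does not become a differential equation in the complex domain. The scale is $f+\ol f$ for a holomorphic function $f$, and \eqref{normal} relates the second derivatives of $f$ at one point to those of $\ol f$ at another point, which itself depends on $f$. The map between the two points has $1$ as an eigenvalue, so it does not contract any neighborhood of the origin. We use geodesics of the unknown contact form as coordinates. This straightens the Reeb orbit through $p$, and the map then preserves the domain $|\xi|+|t|<1$ in $\bC^n\times\bC$. On this domain a fixed point argument works without loss of derivatives.

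In the smooth category the obstruction is embeddability, and the normal forms can be made global.

\begin{thmB}
Let $M$ be a $C^\infty$ strictly pseudoconvex CR manifold.
\begin{enumerate}
\item Every first jet at $p$ is the first jet of a $C^\infty$ normal form if and only if a neighborhood of $p$ is embeddable in $\bC^{n+1}$.
\item Suppose that $M$ is closed, is embeddable in some $\bC^L$, and has a pseudo-Einstein contact form. Then there is a smooth family $(\theta_q)_{q\in\calJ}$ of pseudo-Einstein contact forms on all of $M$ such that $\theta_q$ has first jet $q$ and satisfies \eqref{normal} at $p(q)$.
\end{enumerate}
\end{thmB}

Embeddability is automatic in (1) for $n\ge3$ \cite{Ku,A} and in (2) for $n\ge2$ \cite{BdM}. Between Theorems A and B lie the Gevrey classes $G^s$, defined by local estimates $|\pa^\gamma u|\le C^{|\gamma|+1}|\gamma|!^s$. A formal power series is of class $G^s$ if its coefficients of degree $k$ are bounded by $C^{k+1}k!^{s-1}$.

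\begin{thmC}
Let $1<s\le\sigma<\infty$, let $M\subset\bC^{n+1}$ be a strictly pseudoconvex hypersurface of class $G^s$, and let $q\in\calJ$.
\begin{enumerate}
\item The formal normal form with first jet $q$ is of class $G^s$.
\item If $\sigma\ge2s-1$ and $\sigma>2$, there are infinitely many germs of normal forms of class $G^\sigma$ with first jet $q$. If $\sigma\le2$, there is at most one.
\item If $\sigma<2s-1$ or $\sigma\le2$, then for every $n$ one can choose $M$ and $p\in M$ so that there is no normal form of class $G^\sigma$ at $p$, whatever its first jet.
\end{enumerate}
\end{thmC}

The plan of the paper is the following. In \S2 we compute how $A_{IJ}$ changes with the scale and rederive the formal normal form in any signature. In \S3 we prove two lemmas on H\"older spaces of holomorphic functions. Theorem A is proved in \S4, with a lower bound for the radius of convergence. Theorems B and C are proved in \S5 and \S6.

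\medskip
\noindent
{\em Notes.} Straightening a transversal curve is also the first step in the convergence proof of \cite{CM}, and the use of an operator whose inverse regains all the lost derivatives is in the spirit of the big denominators of \cite{St}. The ``if'' part of Theorem B(1) follows by combining \cite{H2} with the Borel theorem for CR functions of \cite{BCP,DL}; we prove the global version with parameters that is needed for (2). Holomorphic Gevrey functions are known to be more regular in complex tangential directions, and interpolation in the resulting nonisotropic classes was studied by Chaumat and Chollet \cite{CC}. Lemmas \ref{gevrey-borel} and \ref{gevrey-rigid} are one-point statements of this kind, which we prove for completeness.

\medskip
\noindent
{\em Notations.} Greek tensor indices take the values $1,\dots,n$ and capital Latin indices the values $0,\dots,n$. We sum over repeated indices, and parentheses denote symmetrization. We write $u=O(k)$ if the Taylor series of $u$ at the origin has no terms of degree less than $k$; this is the ordinary degree, not the parabolic weight. The constant $C$ may change from line to line.

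\section{The pseudo-Einstein condition and the formal normal form}
Let $M$ be Levi nondegenerate. We fix a co-orientation of the contact bundle and use only contact forms compatible with it. For such a form $\theta$, let $T$ be the Reeb field, $W_\alpha$ a frame of $T^{1,0}M$, and $\theta,\theta^\alpha,\theta^{\ol\alpha}$ the dual coframe. We put $W_0=T$. The Levi form, given by $d\theta=ih_{\alpha\ol\beta}\theta^\alpha\wedge\theta^{\ol\beta}$, raises and lowers indices. The Tanaka-Webster connection satisfies $\nabla T=0$ and $\nabla W_\alpha=\omega_\alpha{}^\beta\otimes W_\beta$, where
\[
d\theta^\beta=\theta^\alpha\wedge\omega_\alpha{}^\beta+A^\beta{}_{\ol\alpha}\,\theta\wedge\theta^{\ol\alpha},\qquad
\omega_{\alpha\ol\beta}+\omega_{\ol\beta\alpha}=dh_{\alpha\ol\beta}.
\]
Covariant derivatives are written after a comma, which is omitted for functions. The standard identities used below follow from these structure equations and hold in any signature; see \cite{L,GG}.

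We say that $\theta$ is {\em volume-normalized} by $\zeta$ if $\zeta=\theta\wedge\theta^1\wedge\dots\wedge\theta^n$ for a coframe with $|\det h_{\alpha\ol\beta}|=1$. Each nonvanishing section $\zeta$ of the canonical bundle determines exactly one such $\theta$, and $e^{(n+2)f}\zeta$ determines $e^{f+\ol f}\theta$. The next lemma is known \cite{L,H1}. We recall the proof to make clear that it does not use positivity.

\begin{lem}\label{lee}
A contact form is pseudo-Einstein if and only if it is locally volume-normalized by a closed form. If $\theta$ is pseudo-Einstein, the pseudo-Einstein contact forms are locally the forms $e^{f+\ol f}\theta$ with $f$ a CR function. Both statements also hold for $\infty$-jets.
\end{lem}

\begin{proof}
Take a coframe with $|\det h_{\alpha\ol\beta}|=1$. The form $\mu=\omega_\alpha{}^\alpha+\frac in\Scal\cdot\theta$ is imaginary and $d\zeta=-\mu\wedge\zeta$. Since
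\[
d\omega_\alpha{}^\alpha=\Ric_{\alpha\ol\beta}\theta^\alpha\wedge\theta^{\ol\beta}
+A_{\alpha\beta,}{}^\beta\theta^\alpha\wedge\theta-A_{\ol\alpha\ol\beta,}{}^{\ol\beta}\theta^{\ol\alpha}\wedge\theta,
\]
\eqref{pE} is equivalent to $d\mu=0$. In that case $\mu=i\,d\psi$ locally with $\psi$ real, and $e^{i\psi}\zeta$ is closed. Conversely, $d\zeta=0$ forces $\mu=i\lambda\theta$. The $\theta^\alpha\wedge\theta^{\ol\beta}$ part of $d\mu$ is trace-free, so $\lambda=0$. Finally, if $\zeta$ is closed, then $e^{(n+2)f}\zeta$ is closed exactly when $f$ is CR.
\end{proof}

On a hypersurface of $\bC^{n+1}$ with coordinates $Z=(z,w)$, where $Z^\alpha=z^\alpha$ and $Z^0=w$, we denote by $\theta_0$ the pseudo-Einstein form volume-normalized by $dw\wedge dz^1\wedge\dots\wedge dz^n$. Its coefficients are real-analytic functions of the $2$-jet of a defining function.

Let $f$ be a CR function, $g=\ol f$ and $\wh\theta=e^{f+g}\theta$. We keep the frame $W_\alpha$. The commutation relations give
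\begin{equation}\label{comm}
\begin{gathered}
f_{\alpha\ol\beta}=ih_{\alpha\ol\beta}f_0,\qquad f_{0\alpha}=f_{\alpha0},\qquad f_0{}^\alpha=A^{\alpha\beta}f_\beta,\\
f_{\alpha\beta}{}^\beta=i(n+1)f_{\alpha0}+\Ric_\alpha{}^\beta f_\beta,\qquad
f_{\alpha0}{}^\alpha=inf_{00}+(A^{\alpha\beta}f_\beta)_{,\alpha}.
\end{gathered}
\end{equation}
By the first of these, the usual transformation laws take the form
\begin{align}
\wh T&=e^{-f-g}\big(T-ig^\alpha W_\alpha+if^{\ol\alpha}W_{\ol\alpha}\big),\label{transT}\\
\wh\omega_\alpha{}^\beta&=\omega_\alpha{}^\beta+f_\alpha\theta^\beta+\delta_\alpha^\beta f_\gamma\theta^\gamma-g^\beta\theta_\alpha
+\big(if_\alpha g^\beta+\delta_\alpha^\beta(g_0+if_\gamma g^\gamma)\big)\theta,\label{transomega}\\
\wh A_{\alpha\beta}&=A_{\alpha\beta}+if_{\alpha\beta}-if_\alpha f_\beta,\label{transA}\\
\wh\Scal&=e^{-f-g}\big(\Scal+n(n+1)(2\Im f_0-f_\alpha g^\alpha)\big).\label{transS}
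\end{align}
Note that $\wh T$ and $\wh\omega$ involve only the first jets of $f$ and $g$.

\begin{lem}\label{variation}
Each $\wh A_{IJ}$ is a polynomial in $e^{-f-g}$ and the first and second derivatives of $f$ and $g$, with coefficients determined by $\theta$. Modulo the ideal generated by $e^{-f-g}-1$ and the first derivatives,
\begin{equation}\label{transAIJ}
\wh A_{IJ}\equiv A_{IJ}+if_{IJ}+\frac1n\delta_I^0\delta_J^0
\big(A^{\alpha\beta}f_{\alpha\beta}-A_{\alpha\beta}g^{\alpha\beta}-if_{\alpha\beta}g^{\alpha\beta}\big).
\end{equation}
\end{lem}

\begin{proof}
Put $D_\alpha=(\nabla^\beta+(n+1)g^\beta)\wh A_{\alpha\beta}$. By \eqref{transomega},
\[
\wh A_{\alpha0}=\frac{-i\,e^{-f-g}}{n+1}D_\alpha,\qquad
\wh A_{00}=\frac{-e^{-2f-2g}}{n(n+1)}\big(\nabla^\alpha+(n-1)g^\alpha\big)D_\alpha .
\]
From \eqref{transA} and \eqref{comm} we get
\[
D_\alpha=A_{\alpha\beta,}{}^\beta+i\Ric_\alpha{}^\beta f_\beta-(n+1)\big(f_{\alpha0}-f_0f_\alpha-g^\beta\wh A_{\alpha\beta}\big).
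\]
The only third derivatives in $\nabla^\alpha D_\alpha$ are $f_{\alpha0}{}^\alpha$ and $f_{\beta\alpha}{}^\alpha$, and \eqref{comm} removes both. The result is
\[
\nabla^\alpha D_\alpha\equiv A_{\alpha\beta,}{}^{\alpha\beta}-(n+1)\big(inf_{00}+A^{\alpha\beta}f_{\alpha\beta}-g^{\alpha\beta}\wh A_{\alpha\beta}\big),
\]
and \eqref{transAIJ} follows.
\end{proof}

Now let $M\subset\bC^{n+1}$ and $q\in\calJ$. The jet $q$ determines the Reeb vector at $p(q)$. After an affine change of coordinates we may assume that $p(q)=0$ and $W_IZ^J(0)=\delta_I^J$, where $W_0(0)$ is this Reeb vector. Then
\begin{equation}\label{graph}
M=\{\Im w=\varphi(z,\ol z,u)\},\qquad u=\Re w,\quad\varphi=O(2).
\end{equation}
We call such coordinates {\em adapted}. The $\infty$-jets of CR functions at $0$ are formal power series in $Z$, and these series are exactly the formal solutions of the CR equations. For positive definite Levi form, the following proposition is Hirachi's theorem. His induction is on the weight; we need it on the degree.

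\begin{prop}\label{formal}
Let $\theta_1$ be a pseudo-Einstein form near $0$. There is a unique $f\in\bC[[Z]]$ with $f(0)\in\bR$ such that $e^{f+\ol f}\theta_1$ has first jet $q$ and satisfies \eqref{normal}. Each coefficient of $f$ depends smoothly on $q$, and real-analytically if $M$ and $\theta_1$ are real-analytic.
\end{prop}

\begin{proof}
The jet $q$ prescribes $f(0)$, $f_\alpha(0)$ and $\Re f_0(0)$, and by \eqref{transS} the condition $\wh\Scal(0)=0$ prescribes $\Im f_0(0)$. This fixes the affine part of $f$, which we absorb in the contact form. By \eqref{transAIJ}, the conditions $\wh A_{IJ}(0)=0$ then determine $f_{\alpha\beta}(0)$ and $f_{\alpha0}(0)$, and after them $f_{00}(0)$. We have thus found the part $P$ of $f$ of degree at most two. The form
\begin{equation}\label{prepared}
\theta=e^{P+\ol P}\theta_1\quad\text{satisfies}\quad\Scal(0)=0,\quad A_{IJ}(0)=0.
\end{equation}
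It remains to scale $\theta$ by $e^{f+g}$ with $f=O(3)$. Suppose that $f$ and $g$ are changed by $f',g'=O(k)$, $k\ge3$. Then $\wh T$ and $\wh\omega$ change by $O(k-1)$. By Lemma \ref{variation}, $\wh A_{IJ}$ changes by $i\pa_I\pa_Jf'+O(k-1)$, because every other second derivative is multiplied by a factor vanishing at $0$. Hence, in adapted coordinates,
\begin{equation}\label{recursion}
\wh A_{(I_1I_2,I_3\dots I_k)}(0)=i\pa_{I_1}\cdots\pa_{I_k}f(0)+\cdots,
\end{equation}
where the dots stand for a polynomial in the coefficients of $f$ and $g$ of degree less than $k$. This determines $f$ recursively. Adapted coordinates can locally be chosen smooth, or real-analytic, in $q$, so the last assertion follows as well.
\end{proof}

\section{H\"older spaces of holomorphic functions}
Write $x=(\xi,t)\in\bC^n\times\bC$, with $x^\alpha=\xi^\alpha$ and $x^0=t$. In this section and the next we use on $\bC^{n+1}$ the norm $|x|=|\xi|+|t|$, and $B$ is its open unit ball. For a holomorphic function $h$ on $B$, possibly vector valued, set
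\[
\|h\|_0=\sup_B|h|+\sup_{x\ne x'}\frac{|h(x)-h(x')|}{|x-x'|^{1/2}},\qquad
\|h\|_k=\sum_{|\gamma|\le k}\|\pa^\gamma h\|_0 .
\]
We have $\|h_1h_2\|_k\le C\|h_1\|_k\|h_2\|_k$. Suppose that $k\in\{0,1\}$, that $\|h\|_k\le1$, and that $F$ is holomorphic on a convex domain containing $0$ and $h(B)$, with derivatives up to order $k+1$ bounded by $K$. Then the chain rule gives
\begin{equation}\label{compose}
\|F\circ h-F(0)\|_k\le CK\|h\|_k .
\end{equation}

Let $E=x^I\pa_I$ be the Euler operator. For $j=0,1$, the inverse of $E-j$ on holomorphic functions $h=O(2)$ is
\[
R_jh(x)=\int_0^1h(\tau x)\,\tau^{-j-1}d\tau .
\]
It gains one derivative in every direction, by a classical argument of Hardy and Littlewood.

\begin{lem}\label{euler}
If $h=O(2)$ and $j,k\in\{0,1\}$, then $\|R_jh\|_{k+1}\le C\|h\|_k$.
\end{lem}

\begin{proof}
Cauchy's estimate for $\pa^kh-\pa^kh(x)$ on the ball of radius $1-|x|$ about $x$ gives $|\pa^{k+2}h(x)|\le C\|h\|_k(1-|x|)^{-3/2}$. Since $k+1-j\ge0$,
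\[
|\pa^{k+2}R_jh(x)|\le C\|h\|_k\int_0^1\frac{\tau^{k+1-j}\,d\tau}{(1-\tau|x|)^{3/2}}\le\frac{C\|h\|_k}{(1-|x|)^{1/2}} .
\]
Given $x,x'\in B$, put $\rho=|x-x'|/2$ and integrate this bound along the segments joining $x$, $(1-\rho)x$, $(1-\rho)x'$ and $x'$. Each segment contributes at most $C\|h\|_k\rho^{1/2}$, which bounds the H\"older seminorm of $\pa^{k+1}R_jh$. The derivatives of $R_jh$ at $0$ of order at most two are bounded by $C\sup|h|$, and the lemma follows.
\end{proof}

The next lemma is the reason for our choice of $B$.

\begin{lem}\label{selfmap}
Let $\phi,\psi\colon B\to\bC^{n+1}$ be holomorphic, with $\phi(0)=0$ and $\phi(0,t)=\psi(0,t)$ for $|t|<1$. Suppose that $\|\phi-x\|_2+\|\psi-(0,t)\|_2$ is smaller than a constant depending only on $n$. Then $\phi$ is biholomorphic onto a domain containing $\frac12B$ and $\psi(B)$, and the map $\chi=\phi^{-1}\circ\psi\colon B\to B$ satisfies
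\[
\|h\circ\chi\|_k\le C\|h\|_k,\qquad k=0,1 .
\]
\end{lem}

\begin{proof}
We may assume that $\phi-x$ and $\psi-(0,t)$ have Lipschitz constants at most $1/2$. Then $|\phi(x)-\phi(x')|\ge|x-x'|/2$. Suppose that the closed ball with center $x_0$ and radius $\rho$ lies in $B$ and that $|Z-\phi(x_0)|\le\rho/2$. Then $x\mapsto Z+x-\phi(x)$ is a contraction of this ball, so $Z\in\phi(B)$. Taking $x_0=0$ we get $\frac12B\subset\phi(B)$. For $(\xi,t)\in B$ take $x_0=(0,t)$ and $\rho=|\xi|$. This ball lies in $B$, and
\[
|\psi(\xi,t)-\phi(0,t)|=|\psi(\xi,t)-\psi(0,t)|\le|\xi|/2 .
\]
Hence $\psi(B)\subset\phi(B)$. The map $\chi$ has Lipschitz constant at most $3$, which gives the case $k=0$. It follows that $\pa\chi=((\pa\phi)^{-1}\circ\chi)\,\pa\psi$ satisfies $\|\pa\chi\|_0\le C$, which gives the case $k=1$.
\end{proof}

\section{Proof of Theorem A}
A real-analytic CR manifold is locally a real-analytic hypersurface of $\bC^{n+1}$; see \cite{Bo}. Take adapted coordinates, and let $\theta$ be the form \eqref{prepared} with $\theta_1=\theta_0$. We complexify $M$ by replacing $(z,\ol z,u)$ with $y=(z_+,z_-,u)\in\bC^{2n+1}$. The functions $Z$ and $\ol Z$ extend to
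\[
\pi_\pm(y)=(z_\pm,u\pm i\varphi(y)).
\]
In the same way, a superscript $+$ will denote the holomorphic extension of a quantity and $-$ the extension of its conjugate.

We now replace $f$ and $g$ in \S2 by $f_+\circ\pi_+$ and $f_-\circ\pi_-$, where $f_+$ and $f_-$ are independent holomorphic functions. Put
\[
\eta^\pm=(f_\pm,\pa f_\pm)\circ\pi_\pm,\qquad H^\pm_{IJ}=(\pa_I\pa_Jf_\pm)\circ\pi_\pm,
\]
and $\eta=(\eta^+,\eta^-)$, $H=(H^+,H^-)$. Formulas \eqref{transT}, \eqref{transomega}, Lemma \ref{variation} and their conjugates read
\begin{equation}\label{data}
\wh T=\calT(y,\eta),\qquad\wh\omega^\pm=\Gamma^\pm(y,\eta)\,dy,\qquad\wh A^\pm_{IJ}=\calA^\pm_{IJ}(y,\eta,H).
\end{equation}
We refer to $\pi_\pm,W^\pm_\alpha,\calT,\Gamma^\pm,\calA^\pm$ as the {\em data}. They are holomorphic for $y$ near $0$ and all $\eta,H$. By \eqref{transAIJ} and \eqref{prepared}, they satisfy
\begin{equation}\label{structure}
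\begin{gathered}
\pi_\pm(y)=(z_\pm,u)+O(2),\qquad W^\pm_\alpha(0)=\pa/\pa z_\pm^\alpha,\qquad\calT(0,0)=\pa/\pa u,\\
\calA^\pm_{IJ}(0,0,H)=\pm iH^\pm_{IJ}+O(|H|^2).
\end{gathered}
\end{equation}

For any holomorphic data satisfying \eqref{structure}, we take \eqref{data} as a definition. We form covariant derivatives of $\wh A^\pm$ with the vector fields $W^\pm_\alpha,\wh T$ and the connection matrix $\wh\omega^\pm$, extended by zero to the index $0$. Consider the problem
\begin{equation}\label{problem}
f_\pm=O(3),\qquad\wh A^\pm_{(I_1I_2,I_3\dots I_k)}(0)=0\quad\text{for all }k\ge2 .
\end{equation}
The argument for \eqref{recursion} uses only \eqref{data} and \eqref{structure}. So \eqref{problem} has a unique formal solution, and its coefficients of degree $k$ are universal polynomials in the Taylor coefficients of the data of degree at most $k$. For the data coming from $M$, uniqueness shows that $P+f_+$ is the series of Proposition \ref{formal} and that $f_-$ has the conjugate coefficients of $f_+$.

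\begin{thm}\label{radius}
Let $0<r\le1$. Suppose that the data satisfy \eqref{structure}, are holomorphic for $|y|<r$, $|\eta|<1$, $|H|<1$, and have there all derivatives up to order three bounded by $K$. Then the formal solution of \eqref{problem} converges for $|Z|<\delta r$ and satisfies $|f_\pm|\le1$ there, where $\delta>0$ depends only on $n$ and $K$.
\end{thm}

\begin{proof}
Put $\eps=2\delta r$. The constants $C$ below depend only on $n$ and $K$, and $\delta$ is taken small in terms of them. Let $\iota_+(x)=(\xi,0,t)$ and $\iota_-(x)=(0,\xi,t)$. Let $\calK$ be the set of all $(a_\pm,b_\pm,c_\pm)$, holomorphic on $B$ with values in $\bC^{2n+1}$, $\bC^n$ and $\bC$ respectively, such that
\begin{gather}
a_\pm=O(2),\quad b_\pm=O(2),\quad c_\pm=O(3),\label{K1}\\
a_+(0,t)=a_-(0,t),\qquad b_\pm(0,t)=0,\label{K2}\\
\|a_\pm\|_2\le\eps^{1/2},\quad\|b_\pm\|_2\le\eps^{3/4},\quad\|c_\pm\|_2\le\eps^{1/2}.\label{K3}
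\end{gather}
This set is nonempty and convex, and by Montel's theorem it is compact for locally uniform convergence.

\smallskip
{\em Step 1: the scale attached to a point of $\calK$.} Set
\begin{gather*}
e_\pm=\eps(\iota_\pm+a_\pm),\qquad v_\pm=(\xi+b_\pm,t),\\
\phi_\pm=\eps^{-1}\pi_\pm\circ e_\pm,\qquad\psi_\pm=\eps^{-1}\pi_\mp\circ e_\pm .
\end{gather*}
In the end $e_\pm$ will be exponential maps and $v_\pm$ will give the velocities of the geodesics. For small $\delta$ we have $|e_\pm|<r$. By \eqref{structure}, \eqref{K3} and \eqref{compose} applied to $\pa\pi_\pm$,
\begin{equation}\label{close}
\|\phi_\pm-x\|_2+\|\psi_\pm-(0,t)\|_2\le C\eps^{1/2}.
\end{equation}
By \eqref{K2} we have $e_+(0,t)=e_-(0,t)$, so $\psi_\pm(0,t)=\phi_\mp(0,t)$. Thus Lemma \ref{selfmap} applies and gives maps $\chi_\pm=\phi_\mp^{-1}\circ\psi_\pm\colon B\to B$. Define $f_\pm$ on $V_\pm=\eps\phi_\pm(B)$ by
\[
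f_\pm(\eps\phi_\pm(x))=\eps^2c_\pm(x).
\]
Then $f_\pm=O(3)$, $|f_\pm|\le1$, and $V_\pm$ contains the ball $|Z|<\delta r$. The open set $\Omega=\pi_+^{-1}(V_+)\cap\pi_-^{-1}(V_-)$ contains both $e_+(B)$ and $e_-(B)$. The chain rule gives
\begin{align*}
\eta^\pm\circ e_\pm&=\big(\eps^2c_\pm,\ \eps\,\pa c_\pm(\pa\phi_\pm)^{-1}\big),\\
H^\pm\circ e_\pm&=\pa\big(\pa c_\pm(\pa\phi_\pm)^{-1}\big)(\pa\phi_\pm)^{-1},\\
(\eta^\mp,H^\mp)\circ e_\pm&=\big((\eta^\mp,H^\mp)\circ e_\mp\big)\circ\chi_\pm .
\end{align*}
From \eqref{K3}, \eqref{close} and Lemma \ref{selfmap} we obtain
\begin{equation}\label{jets}
\|\eta\circ e_\pm\|_1\le C\eps,\quad\|H\circ e_\pm\|_0\le C\eps^{1/2},\quad
\|H^\pm\circ e_\pm-\pa^2c_\pm\|_0\le C\eps .
\end{equation}
The first two chain rule formulas also show that $|\eta|,|H|<1$ on $\Omega$, so the quantities \eqref{data} are defined there.

\smallskip
{\em Step 2: a map of $\calK$ into itself.} Evaluating $W^\pm_\alpha$, $\wh T$, $\wh\omega^\pm$ and $\wh A^\pm$ at $e_\pm(x)$, we define on $B$
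\begin{align*}
X_\pm&=v_\pm^\alpha W^\pm_\alpha+t\,\wh T,\\
Y_\pm^\beta&=-\eps\,v_\pm^\alpha\,(\wh\omega^\pm)_\alpha{}^\beta(X_\pm),\\
S_\pm&=E(E-1)c_\pm\pm i\wh A^\pm_{IJ}v_\pm^Iv_\pm^J .
\end{align*}
By \eqref{structure} and \eqref{K1}, $X_\pm-\iota_\pm$ and $Y_\pm$ are $O(2)$ and $S_\pm$ is $O(3)$. By \eqref{compose}, \eqref{K3} and \eqref{jets},
\[
\|X_\pm-\iota_\pm\|_1\le C\eps^{3/4},\qquad\|Y_\pm\|_1\le C\eps .
\]
Taylor's formula and \eqref{structure} allow us to write
\[
\calA^\pm(y,\eta,H)=\pm iH^\pm+F_1\cdot y+F_2\cdot\eta+F_3\cdot(H\otimes H),
\]
where the functions $F_j(y,\eta,H)$ and their first derivatives are bounded by $C$. Hence \eqref{jets} gives $\|\wh A^\pm\circ e_\pm\mp i\pa^2c_\pm\|_0\le C\eps$. As $E(E-1)c_\pm=x^Ix^J\pa_I\pa_Jc_\pm$, the leading terms of $S_\pm$ cancel, and
\[
\|S_\pm\|_0\le C\eps+C\|b_\pm\|_0\|c_\pm\|_2\le C\eps .
\]
Now put
\[
a'_\pm=R_0(X_\pm-\iota_\pm),\qquad b'_\pm=R_1Y_\pm,\qquad c'_\pm=R_0R_1S_\pm .
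\]
These satisfy \eqref{K1}. By Lemma \ref{euler} their norms $\|\cdot\|_2$ are at most $C\eps^{3/4}$, $C\eps$ and $C\eps$, so \eqref{K3} holds for small $\delta$. On the line $\xi=0$ we have $v_\pm^\alpha=0$ and $e_+=e_-$, hence $X_+=X_-$ and $Y_\pm=0$. Since $R_j$ integrates along rays, \eqref{K2} holds too. Thus $(a'_\pm,b'_\pm,c'_\pm)\in\calK$.

This map is continuous. Indeed, along a convergent sequence in $\calK$, the points $\chi_\pm(\xi,t)$ stay in the closed ball with center $(0,t)$ and radius $|\xi|$, which is compact in $B$. Every limit point solves the limiting equation $\phi_\mp(\,\cdot\,)=\psi_\pm(\xi,t)$, so $\chi_\pm$ converges pointwise to the corresponding map of the limit. Therefore $X_\pm,Y_\pm,S_\pm$ converge pointwise and boundedly, hence locally uniformly, and so do $a'_\pm,b'_\pm,c'_\pm$. By the Schauder-Tychonoff theorem there is a fixed point.

\smallskip
{\em Step 3: the fixed point solves \eqref{problem}.} At a fixed point, dropping the signs, we have
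\[
Ee=\eps X,\qquad(E-1)v^\beta=-v^\alpha\,\wh\omega_\alpha{}^\beta(Ee),\qquad\wh A_{IJ}v^Iv^J=0 .
\]
Fix $x\in B$ and put $\gamma(\tau)=e(\tau x)$ and $\nu(\tau)=\eps\,v(\tau x)/\tau$. Then $\gamma(0)=0$, $\nu(0)=\eps x$, and
\[
\dot\gamma=\nu^\alpha W_\alpha+\nu^0\wh T,\qquad\dot\nu^\beta+\nu^\alpha\wh\omega_\alpha{}^\beta(\dot\gamma)=0,\qquad\dot\nu^0=0 .
\]
So $\gamma$ is a geodesic along which $\wh A_{IJ}\nu^I\nu^J=0$. Differentiating this identity $k-2$ times at $\tau=0$ gives
\[
\wh A_{I_1I_2,I_3\dots I_k}(0)\,x^{I_1}\cdots x^{I_k}=0 .
\]
As $x$ is arbitrary, the holomorphic functions $f_\pm$ solve \eqref{problem}. By uniqueness, their Taylor series are the formal solution.
\end{proof}

Lemma \ref{lee}, Proposition \ref{formal} and Theorem \ref{radius} give the existence and uniqueness of $\theta_q$. For $q$ near a given jet, choose the adapted coordinates and the frame real-analytically in $q$. Then $\varphi$ and $P$, and therefore the data, extend holomorphically to complex values of $q$. The identities \eqref{structure} persist, and $r$ and $K$ can be taken independent of $q$ on a small complex neighborhood. The coefficients of $f_\pm$ are polynomials in those of the data, so they are holomorphic in $q$. By Theorem \ref{radius} and Cauchy's estimate, the series converge near $Z=0$ uniformly in $q$. Hence $f_\pm$ is holomorphic in $(q,Z)$, and Theorem A is proved.

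\begin{proof}[Proof of the Corollary]
Given a frame $W_\alpha$ at $p$, the point with parabolic normal coordinates $(z,t)$ is $\gamma(1)$, where $\nabla_{\dot\gamma}\dot\gamma=2tT$, $\gamma(0)=p$ and $\dot\gamma(0)=2\Re(z^\alpha W_\alpha)$; see \cite{JL}. For $\theta_q$ this equation is real-analytic, hence so are the coordinates. In their complexification, the submanifold $\{\ol z=0\}$ is tangent at $0$ to the span of $W_\alpha$ and $T$, so $\pi_+$ maps it biholomorphically onto a neighborhood of $0$ in $\bC^{n+1}$. Thus a formal power series on $\{\ol z=0\}$ is the restriction of exactly one formal CR function, and the latter converges if the former does. Apply this to $z^\alpha$ and $it$. The formal CR functions of \cite[\S3]{H2} are obtained from $z^\alpha$ and $it$ by adding multiples of the $\ol{z^\beta}$, so they are the Taylor series of $\wt z^\alpha$ and $\wt z^0$.
\end{proof}

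\section{Proof of Theorem B}
Suppose first that every first jet at $p$ belongs to a normal form. The differentials at $p$ of germs of CR functions form a complex subspace $V$ of the annihilator of $T^{0,1}_pM$, which has dimension $n+1$. By Lemma \ref{lee}, any two normal forms differ by a factor $e^{f+\ol f}$ with $f$ CR, so $\Re V=T^*_pM$. Hence $2\dim V\ge2n+1$ and $\dim V=n+1$. Thus there are $n+1$ CR functions with independent differentials at $p$, and they give a local embedding.

We turn to (2). We use the following fact. On a closed embeddable strictly pseudoconvex manifold $\ol\pa_b$ has closed range \cite{Ko}, and the partial inverse of the Kohn Laplacian on functions is continuous on $C^\infty(M)$; see \cite{BG}. Consequently there is a linear map $\calN$ from smooth $(0,1)$-forms to smooth functions, continuous in the $C^\infty$ topology, such that $u-\calN\ol\pa_bu$ is CR for every $u\in C^\infty(M)$.

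Fix a global pseudo-Einstein form $\theta_1$, and let $f_q$ be the formal CR function at $p(q)$ given by Proposition \ref{formal}. It suffices to find CR functions on $M$, smooth in $q$, with Taylor series $f_q$. This requirement is preserved by partitions of unity in $q$, so we may let $q$ vary in a small closed coordinate ball $Q\subset\calJ$.

A linear projection $\bC^L\to\bC^{n+1}$ embeds an open set $U\supset p(Q)$. Using the Levi polynomial of a strictly plurisubharmonic defining function of the image, and shrinking $U$ and $Q$, we obtain coordinates $Z=(z,w)$ centered at $p(q)$ such that
\begin{equation}\label{peak}
\Im w\ge c|Z|^2\quad\text{on }U,\qquad c>0 .
\end{equation}
They are polynomials on $\bC^L$ depending smoothly on $q$, hence CR functions on all of $M$. Choose $\varrho\in C_c^\infty(U)$ equal to $1$ near $p(Q)$.

\begin{lem}\label{small}
Let $P_m(Z)$ be a homogeneous polynomial of degree $m$ whose coefficients are smooth on $Q$. There is $F_m\in C^\infty(Q\times M)$, CR on $M$ for each $q$, such that $F_m=P_m+O(m+1)$ at $p(q)$ and $\|F_m\|_{C^l(Q\times M)}\le2^{-m}$ for all integers $0\le l<m/2$.
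\end{lem}

\begin{proof}
For $\lambda\ge1$ put $u_\lambda=\varrho\,P_m(Z)e^{i\lambda w}$. By \eqref{peak}, its derivatives of order $l\le m$ on $Q\times M$ are bounded by
\[
C\sum_{j=0}^l\lambda^{l-j}|Z|^{m-j}e^{-c\lambda|Z|^2}\le C\lambda^{l-m/2}.
\]
The form $\ol\pa_bu_\lambda$ is supported in the support of $d\varrho$, where $\Im w$ has a positive lower bound. So $r_\lambda=\calN\ol\pa_bu_\lambda$ tends to $0$ in $C^\infty(Q\times M)$ as $\lambda\to\infty$. Near $p(q)$ the function $r_\lambda$ is CR, because $u_\lambda$ and $u_\lambda-r_\lambda$ are. Let $r_{\lambda,m}(Z)$ be its Taylor polynomial of degree $m$ in $Z$; this also tends to $0$ in $C^\infty(Q\times M)$. Then $F_m=u_\lambda-r_\lambda+r_{\lambda,m}(Z)$ has the required properties for large $\lambda$.
\end{proof}

Apply the lemma inductively, with $P_m$ the part of degree $m$ of the series $f_q-F_0-\dots-F_{m-1}$. Then $\sum F_m$ converges in $C^\infty(Q\times M)$, is CR on $M$, and has Taylor series $f_q$. This proves (2). The same construction on $U$, with $\varrho=1$ and $r_\lambda=0$, proves the remaining implication in (1).

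\begin{rem}
A single normal form does not imply embeddability. Curry \cite{C} constructs a three-dimensional CR structure, not embeddable near the origin, with a nonvanishing closed section of the canonical bundle. The structure and the section agree to infinite order at the origin with the standard ones on the Heisenberg group, so the volume-normalized contact form is a normal form. Note also that (2) has no real-analytic counterpart: on the sphere, the form $\theta_q$ of Theorem A is the pull-back of the flat contact form by a Cayley transform and has a pole.
\end{rem}

\section{Proof of Theorem C}
We begin with (1), which holds in any signature. Take adapted coordinates, $\theta_1=\theta_0$, and the frame
\[
W_\alpha=\frac{\pa}{\pa z^\alpha}+\frac{i\varphi_{z^\alpha}}{1-i\varphi_u}\frac{\pa}{\pa u}.
\]
Since $\theta_0$ is of class $G^s$, it suffices to show that the series $f$ of Proposition \ref{formal} is of class $G^s$.

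Keep the polynomial $P$ of \eqref{prepared} fixed. The formulas for the data of \S4 involve finitely many derivatives of $\varphi$. So there is an integer $N$ such that the data and their derivatives up to order three are fixed holomorphic functions of $\eta$, $H$ and $(y,(\pa^\gamma\varphi(y))_{|\gamma|<N})$. These functions are defined for all $\eta,H$ when the last argument is near its value at $y=0$. We take $N$ so large that the conditions \eqref{prepared} also involve only these derivatives.

For $k\ge3$ let $\varphi_k$ be the Taylor polynomial of $\varphi$ of degree $k+N$. The coefficients of $f$ of degree $k$ do not change if $\varphi$ is replaced by $\varphi_k$. Put $r_k=\delta_1(k+N)^{1-s}$. For $N\le j\le k+N$ we have $j!\le N!(k+N)^{j-N}$. Hence, on the complex ball $|y|<r_k$,
\[
|\pa^N\varphi_k(y)|\le\sum_{j=N}^{k+N}C^jj!^{s-1}r_k^{j-N}\le C^NN!^{s-1}\sum_{j\ge0}(C\delta_1)^j .
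\]
For small $\delta_1$ this is bounded independently of $k$, and the lower derivatives of $\varphi_k$ stay within $C\delta_1$ of their values at $0$. Thus the data for $\varphi_k$ satisfy the hypotheses of Theorem \ref{radius} with $r=r_k$ and $K$ independent of $k$. By Cauchy's estimate, the coefficients of $f$ of degree $k$ are bounded by $(C/r_k)^k$, and hence by $C^kk!^{s-1}$. This proves (1).

For (2) and (3) we need two lemmas on CR functions on a strictly pseudoconvex hypersurface $M\ni0$ of class $G^s$.

\begin{lem}\label{gevrey-borel}
Suppose that $\Im w\ge|z|^2$ on $M$, that $\sigma\ge2s-1$, and that $\sigma>2$. Then each series in $\bC[[Z]]$ of class $G^s$ is the Taylor series at $0$ of a CR function of class $G^\sigma$. Moreover, there is a nonzero germ of a CR function of class $G^\sigma$ whose Taylor series is zero.
\end{lem}

\begin{proof}
We use the Borel-Ritt-Gevrey theorem \cite[Chapter 4]{Ba}. Let $a_m$ be elements of a Banach space with $\|a_m\|\le C^{m+1}m!^\mu$, and let $0<\vartheta<\mu\pi/2$. Then there is a holomorphic function $F$ on the sector $0<|\tau|<1$, $|\arg\tau|<\vartheta$ such that
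\begin{equation}\label{ritt}
\Big\|F(\tau)-\sum_{m<L}a_m\tau^m\Big\|\le C^{L+1}L!^\mu|\tau|^L\quad\text{for all }L\ge0 .
\end{equation}
Take $\mu=(\sigma-1)/2$, so that $\mu\ge s-1$ and $\mu>1/2$, and fix $\vartheta$ with $\pi/4<\vartheta<\min(\mu,1)\pi/2$. Write the given series as $\sum P_m$, where $P_m(\tau z,\tau^2w)=\tau^mP_m(z,w)$. The monomials in $P_m$ have degree at most $m$. So $a_m=P_m(\,\cdot\,,i)$ satisfies the hypothesis in the space of bounded holomorphic functions on the ball of radius $3$ in $\bC^n$. Define
\[
f(z,w)=F(\tau)(z/\tau),\qquad w=i\tau^2 .
\]
At a point of $M\setminus\{0\}$ near $0$ we have $w\ne0$, $|\arg\tau|\le\pi/4$ and $|z|\le|\tau|$. So $f$ is holomorphic on the polydisc of radius $c|w|$ about this point, for a fixed $c>0$. For $|\gamma|=l$, Cauchy's estimate and \eqref{ritt} with $L=2l+1$ give
\[
\Big|\pa^\gamma\Big(f-\sum_{m\le2l}P_m\Big)\Big|\le C^{l+1}l!\,(2l+1)!^\mu|w|^{1/2}\le C^{l+1}l!^\sigma|w|^{1/2}.
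\]
The polynomial $\pa^\gamma\sum_{m\le2l}P_m$ is bounded by $C^{l+1}l!^\sigma$ for $|Z|\le1$, and its value at $0$ is the corresponding derivative of the given series. Thus all $\pa^\gamma f|_M$ satisfy $G^\sigma$ bounds and extend continuously to $0$ with the prescribed values. By the chain rule, $f|_M$ is a CR function of class $G^\sigma$ with the given Taylor series. For the last assertion take $F(\tau)=\exp(-\tau^{-1/\mu})$, which satisfies \eqref{ritt} with all $a_m=0$.
\end{proof}

\begin{lem}\label{gevrey-rigid}
Let $M$ have the form \eqref{graph}, with pseudoconvex side $\Im w>\varphi$. Let $f$ be a CR function of class $G^\sigma$, $\sigma\ge s$, with Taylor series $\wh f\in\bC[[Z]]$ at $0$.
\begin{enumerate}
\item The series $\wh f(z^1,0,\dots,0)$ is of class $G^{(\sigma+1)/2}$.
\item If $\sigma\le2$ and $\wh f=0$, then $f=0$ near $0$.
\item If $\sigma\le2$ and $\wh f(0,ix)=\sum c_kx^k$, then $\sum c_kt^k/k!$ continues analytically along $[0,\infty)$ with at most exponential growth.
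\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be a small neighborhood of $0$ in $M$. By Lewy's extension theorem \cite{Bo}, there is a set $\Omega=\{|Z|<r,\ \Im w>\varphi\}$ such that every bounded smooth CR function on $U$ extends holomorphically to $\Omega$, smoothly up to $M$ and without increasing its supremum. Let $F$ be the extension of $f$. There are complex vector fields $L_I$ of class $G^s$ on $M$ with $L_IZ^J=\delta_I^J$, and $\pa^\gamma F$ is the extension of the CR function $L^\gamma f$. Therefore
\begin{equation}\label{onesided}
|\pa^\gamma F|\le C^{|\gamma|+1}|\gamma|!^\sigma\quad\text{on }\Omega .
\end{equation}

There are $c,t_0>0$ such that $(z,it)\in\Omega$ whenever $0<t\le t_0$ and $|z|\le c\sqrt t$. Let $F_k(t)$ be the coefficient of $(z^1)^k$ in $F(z,it)$. Cauchy's estimate gives $|F_k^{(l)}(t)|\le(c\sqrt t)^{-k}C^{l+1}l!^\sigma$. By Taylor's formula at $t_0$, with $L=\lceil k/2\rceil+1$,
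\[
|F_k(0)|\le\sum_{l<L}\frac{t_0^l}{l!}|F_k^{(l)}(t_0)|+\int_0^{t_0}\frac{t^{L-1}}{(L-1)!}|F_k^{(L)}(t)|\,dt\le C^{k+1}L!^{\sigma-1}.
\]
Since $L!\le C^{k+1}k!^{1/2}$, this proves (1).

Let $\sigma\le2$. For small $R$ and all $\zeta\in\bC^n$ with $|\zeta|<1$, the map $x\mapsto(x\zeta,ix)$ sends the disc $\{|x|^2<R\Re x\}$ into $\Omega$. By \eqref{onesided}, the Taylor remainder of order $L$ of $F(x\zeta,ix)$ at $0$ is bounded on this disc by $C^{L+1}L!|x|^L$. Nevanlinna's theorem \cite{So} says that a holomorphic function with such bounds on such a disc is determined by its Taylor series $\sum c_kx^k$, and that $\sum c_kt^k/k!$ continues along $[0,\infty)$ with at most exponential growth. Taking $\zeta=0$ gives (3). If $\wh f=0$, then $F$ vanishes on all these discs. They fill an open set, and (2) follows.
\end{proof}

By Lemma \ref{lee}, a normal form on $M$ can be written near $0$ as $e^{f+\ol f}\theta_0$ with $f$ CR and $f(0)\in\bR$. The identities
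\[
f_\alpha=(f+\ol f)_\alpha,\qquad f_{\ol\alpha}=0,\qquad inf_0=f_\alpha{}^\alpha
\]
show that the contact form determines $f$, and that it is of class $G^\sigma$ if and only if $f$ is. We may choose holomorphic coordinates in which \eqref{graph} holds and $\Im w\ge|z|^2$ on $M$. Then Theorem C(2) follows from (1), Proposition \ref{formal}, Lemma \ref{gevrey-borel} and Lemma \ref{gevrey-rigid}(2).

We finish with the examples for (3). Let $a(x)=\sum_{k\ge0}k!^{s-1}x^k$ and consider the formal maps
\[
\Phi_1=(z^1a(z^1),z^2,\dots,z^n,w),\qquad\Phi_2=(z^1a(-iw),z^2,\dots,z^n,w).
\]
The real series $(\Im w-|z|^2)\circ\Phi_j$ is of class $G^s$. Since $s>1$, it is the Taylor series of a real function $\rho_j$ of class $G^s$, by the Gevrey version of Borel's theorem \cite{Br}. Near $0$, the set $M_j=\{\rho_j=0\}$ is a strictly pseudoconvex hypersurface of class $G^s$, and $\Phi_j$ maps it formally to the quadric $\Im w=|z|^2$.

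On the quadric, $\theta_0$ has vanishing curvature and torsion. For $b\in\bC^n$ and $r\in\bR$, the automorphism
\[
(z,w)\mapsto\frac{(z+bw,w)}{1+\ell},\qquad\ell=-2i\langle z,b\rangle-(r+i|b|^2)w,
\]
has Jacobian $(1+\ell)^{-n-2}$ and pulls $\theta_0$ back to $|1+\ell|^{-2}\theta_0$. The positive multiples of these forms realize all first jets at $0$, so they give all the formal normal forms of the quadric. Those of $M_j$ are their pull-backs by $\Phi_j$. Suppose that $M_j$ has a normal form $e^{f+\ol f}\theta_0$ of class $G^\sigma$. Then a constant multiple of $e^{(n+2)f}$ is a CR function of class $G^\sigma$ with Taylor series
\begin{equation}\label{jacobian}
(1+\ell\circ\Phi_j)^{-n-2}\det\Phi_j'
\end{equation}
for some linear function $\ell$.

Let $j=1$. On the $z^1$-axis, \eqref{jacobian} is the derivative of $\Psi(z^1a(z^1))$, where $\Psi(x)=\int_0^x(1+\lambda t)^{-n-2}dt$ for a constant $\lambda$. The germ $\Psi$ is convergent and invertible, and each Gevrey class of formal series is stable under integration and under composition with convergent series. So Lemma \ref{gevrey-rigid}(1) shows that $a$ is of class $G^{(\sigma+1)/2}$, that is, $\sigma\ge2s-1$. Thus $M_1$ is the required example when $\sigma<2s-1$.

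There remains the case $2s-1\le\sigma\le2$, in which $s<2$. Let $j=2$. At $(z,w)=(0,ix)$, the series \eqref{jacobian} equals $(1+\lambda x)^{-n-2}a(x)$ for a constant $\lambda$. Multiply the CR function by $(1-i\lambda w)^{n+2}$ and apply Lemma \ref{gevrey-rigid}(3). The entire function $\sum k!^{s-2}t^k$ is then bounded by $Ce^{Ct}$ for $t\ge0$. Taking $t=k$ and keeping only the $k$-th term gives $k!^{s-1}\le Ce^{Ck}$ for all $k$, which is false. So $M_2$ is the required example, and Theorem C is proved.

\begin{rem}
Strict pseudoconvexity is not needed in Theorem A, but it is needed in Theorem B. Let $n\ge2$ and replace $|z|^2$ by an indefinite nondegenerate hermitian form in the construction of $M_1$. Every CR function on $M_1$ then extends holomorphically to a full neighborhood of $0$ \cite{Bo}. A $C^\infty$ normal form would make \eqref{jacobian}, and hence $a$, convergent. So this embedded hypersurface has no $C^\infty$ normal form at $0$.
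\end{rem}

\end{document}
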